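\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title[On function spaces with values in $\Pp$-spaces]
{On function spaces with values in $\Pp$-spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $\aleph_0$-space. Gabriyelyan and K\c{a}kol proved that
$C_c(X,Y)$ has the strong Pytkeev property when $Y$ is a $\Pp$-space, and has a
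countable $ck$-network at every point when $Y$ is a strict $\aleph$-space. We
derive both assertions from the definitions by one short argument. Each of the
two network conditions says that sequences of a certain kind cannot cluster near
the given point, and evaluation turns such a sequence in $C_c(X,Y)$ into such a
sequence in $Y$. Neither regularity nor any metrization theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Hausdorff, and $C_c(X,Y)$ stands for the set of continuous
maps $X\to Y$ with the compact-open topology. This space is seldom first
countable, but it often has weaker countability properties. One of them is due
to Tsaban and Zdomskyy \cite{TZ}. A space $Z$ has the \emph{strong Pytkeev
property at} $z\in Z$ if there is a countable family of subsets of $Z$ such that,
whenever $z\in\overline{A}\setminus A$, every neighborhood of $z$ contains a
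member of the family having infinite intersection with $A$. If this holds at all
points, $Z$ has the \emph{strong Pytkeev property}. It is shown in \cite{TZ} that
$C_c(X,\mathbb{R})$ has this property for Polish $X$. Banakh \cite{Ba} extended
the result to all $\aleph_0$-spaces $X$ and all ranges with a countable Pytkeev
network. Gabriyelyan and K\c{a}kol \cite{GK} then treated nonseparable ranges by
means of the following notions.

\begin{definition}[\cite{GK}]\label{d-net}
Let $z$ be a point of a space $Z$. A family $\Nn$ of subsets of $Z$ is
\begin{itemize}
\item a \emph{$cp$-network at $z$} if for every neighborhood $U$ of $z$ there is
$N\in\Nn$ with $z\in N\subset U$ and, given any set $A$ with
$z\in\overline{A}\setminus A$, such an $N$ can be chosen with $N\cap A$ infinite;
\item a \emph{$ck$-network at $z$} if for every neighborhood $U$ of $z$ there is
a neighborhood $W$ of $z$ each of whose compact subsets is covered by finitely
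many $N\in\Nn$ with $z\in N\subset U$.
\end{itemize}
\end{definition}

\begin{definition}\label{d-spaces}
A regular space is
\begin{itemize}
\item (\cite{Mi}) an \emph{$\aleph_0$-space} if it has a countable
\emph{$k$-network}, that is, a countable family such that whenever a compact set
$C$ lies in an open set $U$, some finite union of its members lies between $C$
and $U$;
\item (\cite{GK}) a \emph{$\Pp$-space} if some $\sigma$-locally finite family is
a $cp$-network at all of its points;\footnote{The last clause of
\cite[Definition~1.1]{GK} has ``Pytkeev network'' in place of ``$cp$-network''.
The proof of Theorem~3.6 and Example~3.9 there show that the latter is meant.
Item numbers in our citations refer to the arXiv versions.}
\item (\cite{GK}) a \emph{strict $\aleph$-space} if some $\sigma$-locally finite
family is a $ck$-network at all of its points.
\end{itemize}
\end{definition}

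Our aim is a simpler proof of the main result of \cite{GK}.

\begin{theorem}[{\cite[Theorem~1.7]{GK}}]\label{t-main}
For an $\aleph_0$-space $X$ the following hold.
\begin{enumerate}
\item $C_c(X,Y)$ has the strong Pytkeev property for every $\Pp$-space $Y$.
\item $C_c(X,Y)$ has a countable $ck$-network at each of its points for every
strict $\aleph$-space $Y$.
\end{enumerate}
\end{theorem}

We obtain it at once from a local statement.

\begin{theorem}\label{t-local}
Let $\nn\in\{cp,ck\}$, let $X$ have a countable $k$-network, and let
$f\in C_c(X,Y)$. If some countable family $\Nn$ is an $\nn$-network in $Y$ at
every point of $f(X)$, then $C_c(X,Y)$ has a countable $\nn$-network at $f$.
\end{theorem}

The only earlier proof of Theorem~\ref{t-main} known to us is the original one.
It consists of three arguments by contradiction: one shows that a certain
increasing union is a neighborhood of $f$, one gives (1), and one gives (2). These
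rely on a covering theorem for Lindel\"of subsets \cite[Theorem~3.6]{GK}, on a
result of Banakh and Leiderman \cite[Proposition~1.4]{BL}, on the metrizability of
compact subsets of $\aleph$-spaces and, for (2), on Foged's theorem \cite{Fo} that
$C_c(X,Y)$ is an $\aleph$-space. The proofs of the related results for ranges with
a countable Pytkeev network \cite{Ba}, for metrizable ranges \cite{BG} and for
constant $f$ \cite{BL} contain versions of the first two arguments, and also use
metrizability of compact sets.

We replace the three arguments by the single Claim~\ref{claim} and quote none of
these results. To an increasing sequence of sets we attach the set $E$ of cluster
points of sequences that eventually leave each of the sets. In
Section~\ref{s-escape} both network conditions are expressed by saying that the
given point lies outside $\overline{E}$. In Section~\ref{s-func} the evaluation
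map carries this condition from $Y$ to $C_c(X,Y)$.

Several ingredients are borrowed. The network that we use in $C_c(X,Y)$ goes back
to Michael \cite{Mi}. Its monotone sequence $(F_j)$, and the compact set formed
from points witnessing $g\notin F_j$, come from Banakh
\cite[Theorem~2.2]{Ba}. The diagonal argument in Lemma~\ref{l-away} is adapted from
\cite[Proposition~1.4]{BL}, and the reduction to a countable family is from
\cite{GK}. Banakh \cite[Section~3]{Ba2} already tested networks on sequences
clustering at the given point. Our contribution is to transfer the whole set $E$,
and so to control the sequences clustering at all \emph{nearby} points as well.
This is what allows one argument to do the work of three.

\section{Networks and escaping sequences}\label{s-escape}

Fix $\nn\in\{cp,ck\}$. A \emph{cluster point} of a sequence $(z_k)$ is a point
each of whose neighborhoods contains $z_k$ for infinitely many $k$. Terms of a
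sequence are always counted with repetitions.

\begin{definition}\label{d-escape}
A \emph{chain} in a space $Z$ is an increasing sequence $\bN=(N_j)_{j\in\w}$ of
subsets of $Z$. A sequence in $Z$ \emph{escapes} $\bN$ if each $N_j$ contains
only finitely many of its terms. When $\nn=ck$, we require in addition that the
sequence lie in a compact subset of $Z$. We write $E(\bN)$ for the set of all
cluster points of sequences that escape $\bN$.
\end{definition}

The first lemma passes from networks to the set $E(\bN)$, and the second one
passes back.

\begin{lemma}\label{l-away}
Let $\Nn$ be a countable $\nn$-network at $y\in Y$, and let $U$ be a neighborhood
of $y$. Let $\bN=(N_j)$ be a chain in $Y$ such that every member of $\Nn$
contained in $U$ lies in some $N_j$. Then $y\notin\overline{E(\bN)}$.
\end{lemma}

\begin{proof}
Let $\nn=ck$. Then $y$ has an open neighborhood $W$ each of whose compact subsets
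lies in some $N_j$. Suppose that a sequence in a compact set $T$ clusters at
$z\in W$. Then $z$ has a compact neighborhood $Q\subset W$ in $T$. As $Q$ contains
infinitely many terms and lies in some $N_j$, the sequence does not escape. So $W$
misses $E(\bN)$.

Let $\nn=cp$, and suppose that $y\in\overline{E(\bN)}$. List the members of $\Nn$
that meet $E(\bN)$ as $D_0,D_1,\dots$, allowing repetitions. By
Definition~\ref{d-net}, every neighborhood of $y$ contains some $D_m$. For each
$m$ take an escaping sequence with a cluster point in $D_m$, and let $B_m$ be the
set of its terms outside $N_m\cup\{y\}$. Since $y$ lies in some $N_j$, only
finitely many terms are omitted, so $\overline{B_m}$ meets $D_m$. Hence
$B:=\bigcup_m B_m$ satisfies $y\in\overline{B}\setminus B$, and therefore some
$B\cap N_j$ is infinite. But $B\cap N_j=\bigcup_{m<j}(B_m\cap N_j)$ is finite, a
contradiction.
\end{proof}

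\begin{lemma}\label{l-back}
Let $\bN=(N_j)$ be a chain in $Z$, and let $W$ be an open set missing $E(\bN)$.
\begin{itemize}
\item[{\rm (a)}] Every compact set $T\subset W$ lies in some $N_j$.
\item[{\rm (b)}] If $\nn=cp$, $z\in W$ and $z\in\overline{A}\setminus A$, then some
$A\cap N_j$ is infinite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise, points $z_j\in T\setminus N_j$ form an escaping sequence, and it
has a cluster point in $T\subset W$.

(b) By (a), $W\subset\bigcup_j N_j$. If all the sets $A\cap N_j$ were finite, then
$A\cap W$ would be countable, and a one-to-one enumeration of it would escape
$\bN$ and cluster at $z$.
\end{proof}

\section{Function spaces}\label{s-func}

For $K\subset X$ and $N\subset Y$ put $[K;N]=\{g\in C_c(X,Y): g(K)\subset N\}$. We
include the proof of the one classical fact that we need (see
\cite[Chapter~7]{Ke}).

\begin{lemma}\label{l-eval}
For compact $L\subset X$, the evaluation $(x,g)\mapsto g(x)$ is continuous on
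$L\times C_c(X,Y)$.
\end{lemma}

\begin{proof}
If $V$ is an open set containing $g(x)$, then $x$ has a compact neighborhood $Q$
in $L$ with $g(Q)\subset V$, and $Q\times[Q;V]$ is mapped into $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-local}]
Let $\KK$ be a countable $k$-network in $X$. We may assume that $\KK$ and $\Nn$
are closed under finite unions and intersections. We show that the countable
family $\FF$ of finite intersections of the sets $[K;N]$, where $K\in\KK$ and
$N\in\Nn$, is an $\nn$-network at $f$.

Take a basic neighborhood $O=\bigcap_{i=1}^n[C_i;U_i]$ of $f$, with $C_i$ compact
and $U_i$ open. Successive intersections of the members of $\KK$ containing $C_i$
give sets $K_{i,0}\supset K_{i,1}\supset\dots\supset C_i$ such that every open set
containing $C_i$ contains some $K_{i,j}$. Successive unions of the members of
$\Nn$ contained in $U_i$ give a chain $\bN_i=(N_{i,j})_{j\in\w}$. The sets
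\[
F_j:=\bigcap_{i=1}^n\,[K_{i,j};N_{i,j}]
\]
belong to $\FF$, lie in $O$, and form a chain $\bF$ in $C_c(X,Y)$.

\begin{claim}\label{claim}
If $g\in E(\bF)$, then $g(C_i)$ meets $E(\bN_i)$ for some $i$.
\end{claim}

\begin{proof}
Let $(g_k)$ escape $\bF$ and cluster at $g$. Dropping finitely many terms, assume
that none is in $F_0$, and let $j(k)$ be the largest $j\le k$ with
$g_k\notin F_j$. Then $j(k)\to\infty$, and for each $k$ there are an index
$i\le n$ and a point
\[
x_k\in K_{i,j(k)}\quad\text{with}\quad g_k(x_k)\notin N_{i,j(k)}.
\]
The choice of $i$ splits $(g_k)$ into finitely many parts, one of which still
clusters at $g$. Keep only that part, so that $i$ is fixed.

Every open set containing $C_i$ contains all but finitely many $x_k$. Hence
$L:=C_i\cup\{x_k\}_k$ is compact, and all cluster points of $(x_k)$ lie in $C_i$.
Take a subnet along which $g_k\to g$, and a further one along which $x_k$
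converges, say to $x\in C_i$. By Lemma~\ref{l-eval}, the sequence $(g_k(x_k))$
clusters at $g(x)$. It also escapes $\bN_i$. Indeed, $g_k(x_k)\notin N_{i,j}$ as
soon as $j(k)\ge j$; and if $(g_k)$ lies in a compact set $T$, then $(g_k(x_k))$
lies in the compact image of $L\times T$. Thus $g(x)\in E(\bN_i)$.
\end{proof}

By Lemma~\ref{l-away}, no point of $f(C_i)$ is in $\overline{E(\bN_i)}$. So
\[
W:=\bigcap_{i=1}^n\big[C_i;\,Y\setminus\overline{E(\bN_i)}\,\big]
\]
is an open neighborhood of $f$, and it misses $E(\bF)$ by Claim~\ref{claim}. By
Lemma~\ref{l-back}(a), for every compact $T\subset W$ we have
$\{f\}\cup T\subset F_j\subset O$ for all large $j$. This settles the case
$\nn=ck$. If $\nn=cp$ and $f\in\overline{A}\setminus A$, then in addition
$A\cap F_j$ is infinite for all large $j$, by Lemma~\ref{l-back}(b). This settles
the case $\nn=cp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
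Put $\nn=cp$ for (1) and $\nn=ck$ for (2). Let $\DD$ be a $\sigma$-locally finite
family that is an $\nn$-network at every point of $Y$, and let $f\in C_c(X,Y)$.
Having a countable network, $X$ is Lindel\"of, and so is $f(X)$. A Lindel\"of set
meets only countably many members of a locally finite family, so
$\Nn:=\{D\in\DD: D\cap f(X)\ne\emptyset\}$ is countable. Definition~\ref{d-net}
involves only sets containing the given point, so $\Nn$ is an $\nn$-network at
every point of $f(X)$. By Theorem~\ref{t-local}, $C_c(X,Y)$ has a countable
$\nn$-network at $f$. For $\nn=cp$, this gives the strong Pytkeev property at $f$.
\end{proof}

The family $\FF$ above depends only on $\KK$ and $\Nn$. So we also recover
Banakh's theorem, for Hausdorff ranges and the compact-open topology.

\begin{corollary}[\cite{Ba}]
Let $X$ have a countable $k$-network. If some countable family is a $cp$-network
at all points of $Y$, then the same is true of $C_c(X,Y)$.
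\end{corollary}

In the same setting, the next statement for constant $f$ is
\cite[Theorem~2.2]{BL}.

\begin{corollary}
Let $X$ have a countable $k$-network, and let $f\in C_c(X,Y)$ have countable
range. If $Y$ has the strong Pytkeev property at every point of $f(X)$, then
$C_c(X,Y)$ has it at $f$.
\end{corollary}

\begin{proof}
If a countable family $\DD_y$ witnesses the property at $y$, then $\{y\}$ and the
sets $D\cup\{y\}$, $D\in\DD_y$, form a $cp$-network at $y$. Apply
Theorem~\ref{t-local} to the union of these networks over $y\in f(X)$.
\end{proof}

Gabriyelyan and K\c{a}kol also asked whether, in Theorem~\ref{t-main}, $C_c(X,Y)$
must itself be a $\Pp$-space or a strict $\aleph$-space, respectively
\cite[Question~6.3]{GK}. Our argument is local and does not answer this question.

\end{document}
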